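\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb,mathtools,enumerate}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title[Characterising Growth Rates of Sublinear FDEs]{Necessary and Sufficient Conditions for ODE Growth Rates in Sublinear Functional and Volterra Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper determines when solutions of a scalar sublinear functional or Volterra differential equation grow at the same rate as those of the ordinary differential equation (ODE) with the same nonlinearity and total mass. Appleby and Patterson proved that they do if the nonlinearity is asymptotic to an increasing function whose derivative tends to zero. We assume only that it is positive, continuous and sublinear. The ODE rate is then always a lower bound, but need not be an upper bound. For exponentially decaying measures which charge the origin, we show that the rates always agree if and only if a maximal difference quotient of the nonlinearity tends to zero in density. A second condition characterises agreement for arbitrary tails and small forcing. The restriction at the origin can be dropped if the nonlinearity has no narrow spikes, but not in general. In particular, the rates agree for every finite measure whenever the nonlinearity is asymptotically increasing or regularly varying. This settles the case of slow variation with unbounded delay.
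\end{abstract}
\maketitle

\section{Introduction}
We are concerned with the rate at which solutions of the functional differential equation
\begin{equation}\label{FDE}
\begin{split}
x'(t)&=\int_{[0,\tau]}\mu_1(ds)f(x(t-s))+\int_{[0,t]}\mu_2(ds)f(x(t-s)),\quad t>0;\\
x(t)&=\psi(t),\quad t\in[-\tau,0],
\end{split}
\end{equation}
tend to infinity. Here $\mu_1$ and $\mu_2$ are finite non-negative measures on $[0,\tau]$ and $[0,\infty)$, the functions $f$ and $\psi$ are positive and continuous, and $f(x)/x\to0$ as $x\to\infty$. Let $M>0$ be the total mass of $\mu:=\mu_1+\mu_2$. Moving this mass to the origin produces the ordinary differential equation $y'=Mf(y)$, whose solutions obey
\[
F(y(t))=F(y(0))+Mt,\quad\text{where}\quad F(x)=\int_1^x\frac{du}{f(u)}.
\]
The question is whether the delay leaves this rate intact, in the sense that
\begin{equation}\label{rate}
\lim_{t\to\infty}\frac{F(x(t))}{Mt}=1.
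\end{equation}
The main theorem of Appleby and Patterson \cite{AP} asserts that it does, provided that
\begin{equation}\label{APhyp}
f\sim\phi\text{ for some $\phi\in C^1$ with $\phi'>0$ and $\lim_{x\to\infty}\phi'(x)=0$}.
\end{equation}
They observe that \eqref{APhyp} is stronger than sublinearity even for increasing $f$, and that sharp estimates are hard to obtain without some monotonicity.

One might hope that sublinearity alone implies \eqref{rate}. Half of this is true: we prove that the lower limit in \eqref{rate} is always at least $1$. The other half is false, since every limit in $[1,\infty)$ occurs for some smooth periodic $f$. The problem is therefore to identify the nonlinearities for which \eqref{rate} holds. Our answer is given in terms of
\begin{equation}\label{omega}
\omega(z):=\sup_{0<\ell<z}\omega(z,\ell),\qquad
\omega(z,\ell):=\frac{1}{\ell\,(\ell+f(z))}\int_{z-\ell}^z|f(u)-f(z)|\,du .
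\end{equation}
Under \eqref{APhyp}, $\omega(z)\to0$ as $z\to\infty$. The exact requirement turns out to be that $\omega(z)\to0$ \emph{in density}, where density is measured by the time which the ODE spends in a set. A second condition, again necessary and sufficient, accounts for long memory and small forcing. These characterisations use no monotonicity, smoothness or regular variation. They apply to measures having an atom at zero or a density bounded below near zero, and to all measures when $f$ has no narrow spikes.

For increasing $f$, the upper bound in \eqref{rate} is an instance of Bihari's inequality \cite{Bihari}; see also Lipovan \cite{Lipovan} for retarded Volterra inequalities. The results of \cite{AP} have since been developed in three directions. In \cite{APHW}, the limit of $x(t)/F^{-1}(Mt)$ is computed for ultimately increasing $f$ with $f'(x)\to0$. Infinite measures are treated in \cite{APmem} by means of regular variation, and forced equations in \cite{APpert}. Recently, Appleby and Pal \cite{APal} characterised the forcing terms which preserve the analogous rate of decay in an ODE with increasing nonlinearity. To our knowledge, \eqref{rate} has not previously been characterised in terms of $f$, and its lower half was not known without structural hypotheses on $f$.

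Several classical ideas enter our work. The lower bound is a continuous version of the cyclic inequality $\sum_{i=1}^n a_{i-1}/a_i\ge n$, where $a_0=a_n$. The functions asymptotic to some $\phi$ with $\phi'\to0$ are the self-neglecting functions \cite[Section 2.11]{BGT}, and our main condition is an averaged form of self-neglect. The averages in \eqref{omega} resemble those in the Calder\'on--Zygmund notion of an $L^1$ derivative \cite{CZ}. Exceptional sets are controlled by the maximal inequality of Hardy, Littlewood and Riesz \cite{Riesz}.

The paper is arranged as follows. Section~\ref{sec.prelim} fixes notation and discusses the conditions on $f$ and $\mu$. The general results are stated in Section~\ref{sec.general}, and those for regularly varying $f$ in Section~\ref{sec.RV}. Section~\ref{sec.ex} contains examples. Proofs are deferred: Section~\ref{sec.lower} deals with lower bounds, Sections~\ref{sec.suff} and~\ref{sec.nec} with sufficiency and necessity, and Section~\ref{sec.special} with special classes of nonlinearity. The examples are verified in Section~\ref{sec.just}.

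\section{Mathematical Preliminaries and Discussion of Conditions}\label{sec.prelim}
We write $\R^+=[0,\infty)$, $|E|$ for the Lebesgue measure of $E$, and $b\sim c$ if $b/c\to1$ at infinity. Throughout the paper,
\begin{equation}\label{standing}
f\in C(\R^+;(0,\infty)),\qquad \lim_{x\to\infty}\frac{f(x)}{x}=0,
\end{equation}
and $\mu$ is a non-negative Borel measure on $\R^+$ with $M:=\mu(\R^+)\in(0,\infty)$. With $f^*(X):=\max_{[0,X]}f$, it follows from \eqref{standing} that
\begin{equation}\label{fstar}
f^*(X)=o(X),\qquad \log X=o(F(X)),\quad\text{as }X\to\infty.
\end{equation}

It is convenient to include \eqref{FDE} in the forced equation
\begin{equation}\label{forced}
x'(t)=\int_{[0,t]}\mu(ds)f(x(t-s))+q(t),\quad t>0;\qquad x(0)>0,
\end{equation}
where $q\ge0$ is locally integrable. For \eqref{FDE} we have $q(t)=\int_{(t,\tau]}\mu_1(ds)f(\psi(t-s))$, which is bounded and vanishes for $t\ge\tau$. A solution is a locally absolutely continuous function obeying the equation almost everywhere. Global solutions exist because $f$ is continuous and linearly bounded (see \cite[Chapter 12]{GLS}). Uniqueness is not needed, as our results concern every solution.

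Solutions are non-decreasing on $\R^+$. They tend to infinity, since a bounded solution would satisfy $x'(t)\ge c\,\mu([0,t])$ for some $c>0$. We call the forcing \emph{negligible} if
\[
\int_0^tq(s)\,ds=o(x(t))\quad\text{as }t\to\infty.
\]
This always holds for \eqref{FDE}.

\begin{definition}
The measure $\mu$ \emph{charges the origin} if either $\mu(\{0\})>0$, or there are $a,b>0$ such that $\mu(E)\ge b|E|$ for all Borel sets $E\subseteq[0,a]$. It has an \emph{exponential moment} if $\int_{\R^+}e^{\lambda s}\mu(ds)<\infty$ for some $\lambda>0$.
\end{definition}

Thus $\mu$ charges the origin whenever the equation has an instantaneous term, however small, or a continuous kernel which is positive at zero. Every bounded delay has an exponential moment.

\begin{definition}
For a Borel set $E\subseteq\R^+$, let $\nu(E):=\int_Edu/f(u)$ and
\[
\bar d(E):=\limsup_{X\to\infty}\frac{|E\cap[0,X]|}{X},\qquad
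\bar d_F(E):=\limsup_{X\to\infty}\frac{\nu(E\cap[0,X])}{F(X)}.
\]
We say that $E$ has \emph{density zero} if $\bar d(E)=0$, and \emph{$F$-density zero} if $\bar d_F(E)=0$.
\end{definition}

The function $\omega$ in \eqref{omega} is lower semicontinuous. Long intervals play no part in its limiting behaviour, because for each $\delta\in(0,1)$
\begin{equation}\label{long}
\sup_{\delta z\le\ell<z}\omega(z,\ell)\le\frac{f^*(z)}{\delta z}\to0\quad\text{as }z\to\infty.
\end{equation}
Our two principal conditions are
\begin{gather}
\text{for every $\epsilon>0$, the set $\{z:\omega(z)>\epsilon\}$ has $F$-density zero;}\tag{A}\label{A}\\
\text{every Borel set of density zero has $F$-density zero.}\tag{B}\label{B}
\end{gather}
Condition \eqref{A} says that $f$ is usually almost constant over the distance $f(z)$ which the ODE covers in unit time. Condition \eqref{B} excludes deep, narrow valleys in the graph of $f$. These detain the ODE, whereas a solution of \eqref{forced} can be pushed across them by its remote past.

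For measures which do not charge the origin we use a third condition, which excludes narrow spikes:
\begin{equation}\tag{C}\label{C}
\text{there is $K\ge1$ such that $f(y)\ge f(z)/K$ whenever $0\le z\le y\le z+f(z)/K$.}
\end{equation}
It is enough to check \eqref{C} for large $z$, since $K$ may be increased. Every globally Lipschitz $f$ obeys \eqref{C}.

Finally, we say that $f$ has \emph{bounded decrease} if there is $K\ge1$ such that
\begin{equation}\label{BD}
f(z)\le Kf(y)\quad\text{whenever }1\le z\le y\le2z.
\end{equation}
This holds if $f$ is asymptotic to a non-decreasing function. It also holds if $f$ lies between two positive multiples of a regularly varying function, however rapidly it oscillates.

\begin{proposition}\label{prop.check}
Let $f$ obey \eqref{standing}.
\begin{enumerate}[(i)]
\item If $f\sim\phi$, where $\phi\in C^1$ and $\phi'(x)\to0$ as $x\to\infty$, then $\omega(z)\to0$ as $z\to\infty$, and $f$ obeys \eqref{A} and \eqref{C}.
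\item If $f$ has bounded decrease, then it obeys \eqref{B} and \eqref{C}.
\end{enumerate}
\end{proposition}

In particular, \eqref{APhyp} implies all of \eqref{A}, \eqref{B} and \eqref{C}.

\section{General Results}\label{sec.general}
Our first result shows that delay can never lower the growth rate. Since $q\ge0$ is arbitrary, it is a reverse inequality of Bihari type which requires no monotonicity.

\begin{theorem}\label{thm.lower}
Let $f$ obey \eqref{standing}. Then every solution $x$ of \eqref{forced} obeys
\begin{equation}\label{liminf}
\liminf_{t\to\infty}\frac{F(x(t))}{Mt}\ge1.
\end{equation}
If $M_1:=\int_{\R^+}s\,\mu(ds)$ is finite, then for all $t\ge0$
\begin{equation}\label{explicit}
F(x(t))\ge F(x(0))+Mt-M_1\left(1+\log\frac{\max_{[0,x(t)]}f}{\min_{[0,x(t)]}f}\right).
\end{equation}
\end{theorem}

The factor $M_1$ is optimal: for the smooth, increasing, unbounded nonlinearities of \cite[Section 2]{APHW}, one has $Mt-F(x(t))\sim M_1\log f(x(t))$.

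The next three theorems are our main results. The first concerns memory which fades exponentially.

\begin{theorem}\label{thm.exp}
Let $f$ obey \eqref{standing}. The following are equivalent:
\begin{enumerate}[(a)]
\item $f$ obeys \eqref{A}.
\item Whenever $\mu$ charges the origin and has an exponential moment, every solution of \eqref{FDE} obeys \eqref{rate}.
\item For every $M>0$, every solution of \eqref{FDE} with $\mu_1=0$ and $\mu_2(ds)=Me^{-s}ds$ obeys \eqref{rate}.
\end{enumerate}
\end{theorem}

The equation in (c) is $x''+x'=Mf(x)$ with $x'(0)=0$. Hence this one family of second order ODEs decides the matter for the whole class in (b). We now allow $\mu$ to have an arbitrary tail.

\begin{theorem}\label{thm.all}
Let $f$ obey \eqref{standing}, and consider the following statements:
\begin{enumerate}[(a)]
\item $f$ obeys \eqref{A} and \eqref{B}.
\item Whenever $\mu$ charges the origin, every solution of \eqref{forced} with negligible forcing obeys \eqref{rate}.
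\item Whenever $\mu$ charges the origin, every solution of \eqref{FDE} obeys \eqref{rate}.
\end{enumerate}
Then (a) and (b) are equivalent, and they imply (c). All three are equivalent if
\begin{equation}\label{PI}
\liminf_{x\to\infty}\frac{F(2x)}{F(x)}>1.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm.C}
If $f$ also obeys \eqref{C}, then Theorems~\ref{thm.exp} and~\ref{thm.all} remain true when the requirement that $\mu$ charges the origin is deleted.
\end{theorem}

These theorems and Proposition~\ref{prop.check}(ii) immediately give a criterion with no restriction on the finite measure.

\begin{corollary}\label{cor.BD}
Let $f$ obey \eqref{standing} and have bounded decrease. Then \eqref{rate} holds for all finite measures $\mu_1,\mu_2$ with $M>0$ and all solutions of \eqref{FDE} if and only if $f$ obeys \eqref{A}.
\end{corollary}

This contains the main theorem of \cite{AP}. By Proposition~\ref{prop.check}(i), we also see that the requirement $\phi'>0$ can be removed from \eqref{APhyp} whenever $\mu$ has an exponential moment.

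To obtain direct information about $x$, the condition
\begin{equation}\label{L}
\limsup_{x\to\infty}\frac{f(x)F(x)}{x}<\infty
\end{equation}
is used in \cite{AP} together with \eqref{APhyp}. It says that $\log F^{-1}(t)$ is ultimately a Lipschitz function of $\log t$. Consequently, for any $f$ obeying \eqref{standing},
\begin{equation}\label{direct}
\text{\eqref{rate} and \eqref{L} imply }x(t)\sim F^{-1}(Mt).
\end{equation}
Moreover, \eqref{L} gives $(\log F)'(x)\ge c/x$ for some $c>0$ and all large $x$, and so implies \eqref{PI}.

For monotone nonlinearities the answer is completely explicit.

\begin{corollary}\label{cor.mono}
Let $f$ obey \eqref{standing}.
\begin{enumerate}[(i)]
\item If $f$ is asymptotic to a non-decreasing function, then \eqref{rate} holds for all finite measures and all solutions of \eqref{FDE}.
\item If $f$ is asymptotic to a non-increasing function, then the same is true if and only if $\limsup_{x\to\infty}f(x)/f(2x)<\infty$.
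\end{enumerate}
\end{corollary}

Part (ii) should be compared with the result in \cite[Section 3]{AP} that $x(t)\sim F^{-1}(Mt)$ for asymptotically decreasing $f$. When $f$ decreases rapidly, that relation does not imply \eqref{rate}.

We close the section by noting the limits of our results. The necessity statements concern classes of measures, rather than a single prescribed measure. If \eqref{C} fails, we have no criterion for measures which do not charge the origin; Example~\ref{ex.spike} shows that \eqref{A} and \eqref{B} are then insufficient. We also do not characterise statement (c) of Theorem~\ref{thm.all} when both \eqref{B} and \eqref{PI} fail.

\section{Results with Regular Variation}\label{sec.RV}
Recall that $f\in\mathrm{RV}_\infty(\beta)$ if $f(\lambda x)/f(x)\to\lambda^\beta$ as $x\to\infty$ for every $\lambda>0$. For $\beta=0$ and unbounded delay, the exact rate is obtained in \cite[Section 4]{AP} only when $f$ is bounded away from zero. The next result removes this restriction and covers every sublinear regularly varying function.

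\begin{theorem}\label{thm.RV}
Let $f\in\mathrm{RV}_\infty(\beta)$ obey \eqref{standing}. Then, for all finite measures, every solution of \eqref{FDE} obeys \eqref{rate}. If $\beta<1$, then also $x(t)\sim F^{-1}(Mt)$.
\end{theorem}
\begin{proof}
By the uniform convergence theorem \cite[Theorem 1.5.2]{BGT}, $f(\lambda z)/f(z)\to\lambda^\beta$ uniformly for $\lambda\in[1/2,2]$. Hence $f$ has bounded decrease. Also, given $\epsilon>0$, there is $\delta>0$ such that $\omega(z,\ell)\le\epsilon$ for all large $z$ and all $\ell\le\delta z$. By \eqref{long}, $\omega(z)\to0$, so Corollary~\ref{cor.BD} applies. If $\beta<1$, Karamata's theorem \cite[Theorem 1.5.11]{BGT} gives $f(x)F(x)/x\to1/(1-\beta)$, and \eqref{direct} completes the proof.
\end{proof}

For instance, Theorem~\ref{thm.RV} applies to $f(x)=\exp[\log^{1/3}(2+x)\cos\log^{1/3}(2+x)]$. This function has lower limit $0$ and upper limit $\infty$, and is given in \cite{AP} to illustrate the difficulty of the slowly varying case.

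\section{Examples of Irregular Nonlinearities}\label{sec.ex}
The first example shows that sublinearity does not imply \eqref{rate}, and that \eqref{liminf} is the only general restriction on a finite limit.

\begin{example}\label{ex.periodic}
For each $\Lambda\in[1,\infty)$ there are a smooth, positive, periodic $f$ and a positive solution of $x'(t)=f(x(t-1))$ such that $F(x(t))/t\to\Lambda$.
\end{example}

\begin{example}\label{ex.threshold}
Let $f(x)=(1+x)^\beta(2+\sin x^\alpha)$, where $\beta<1$ and $\alpha>0$. Then \eqref{rate} holds for all finite measures and all solutions of \eqref{FDE} if and only if $\alpha+\beta<1$. None of these functions obeys \eqref{APhyp}.
\end{example}

\begin{example}\label{ex.step}
Let $f=1$ on $[0,4]$ and $f=2^n$ on $[4^n+1,4^{n+1}]$ for $n\ge1$, with linear interpolation in the gaps. Since $f(4^n+1)=2f(4^n)\to\infty$, condition \eqref{APhyp} fails. Nevertheless, \eqref{rate} holds for all finite measures by Corollary~\ref{cor.mono}(i).
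\end{example}

The last two examples show that the distinctions between classes of measures in our theorems cannot be avoided.

\begin{example}\label{ex.exp}
Let $f(x)=e^{-x}$. By Proposition~\ref{prop.check}(i) and Theorem~\ref{thm.C}, \eqref{rate} holds for every measure with an exponential moment. By Corollary~\ref{cor.mono}(ii), it fails for some finite measure.
\end{example}

\begin{example}\label{ex.spike}
Let $b\ge0$ be smooth and supported in $[0,1]$, with $\int b=1$, and put
\[
f(x)=1+\sum_{n\ge2}n^2b(x-n^3).
\]
Then $f$ obeys \eqref{standing}, \eqref{A} and \eqref{B}, so \eqref{rate} holds for every finite measure which charges the origin. However, the solution of $x'(t)=f(x(t-1))$ with $\psi\equiv1$ obeys $F(x(t))/t\to3/2$.
\end{example}

\section{Proofs of Lower Bounds}\label{sec.lower}
In all the proofs, given a solution $x$, we put
\[
h(t):=f(x(t))\ \text{ for }t\ge0,\qquad h(t):=0\ \text{ for }t<0,\qquad I(t):=\int_{-\infty}^th(s)\,ds.
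\]
Thus \eqref{forced} reads $x'=\mu*h+q$, where $(\mu*h)(t)=\int_{\R^+}\mu(ds)h(t-s)$. Since $x$ is non-decreasing and locally absolutely continuous,
\begin{equation}\label{subst}
\int_a^bg(x(t))\,x'(t)\,dt=\int_{x(a)}^{x(b)}g(u)\,du
\end{equation}
for every non-negative Borel function $g$.

The following lemma is slightly stronger than Theorem~\ref{thm.lower} requires. The set $G$ will be used in Section~\ref{sec.nec}.

\begin{lemma}\label{lem.lower}
Let $x$ solve \eqref{forced}, let $0\le S\le T$, and let $G\subseteq[0,T]$ be a Borel set. With $c_S:=S+\int_0^S|\log h|$, we have
\[
\int_0^T\Bigl(1-\tfrac12\one_G(t)\Bigr)\frac{x'(t)}{h(t)}\,dt\ge\mu([0,S])\Bigl(T-|G|-c_S-S\log^+f^*(x(T))\Bigr).
\]
\end{lemma}
\begin{proof}
For $\rho>0$ we have both $\rho\ge1+\log\rho$ and $\rho/2\ge\log\rho$. Hence
\[
\bigl(1-\tfrac12\one_G\bigr)\rho\ge1-\one_G+\log\rho.
\]
Take $\rho=h(t-s)/h(t)$, where $0\le s\le T$, and integrate over $t\in[s,T]$. The logarithms telescope, giving
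\begin{equation}\label{telescope}
\int_s^T\Bigl(1-\tfrac12\one_G(t)\Bigr)\frac{h(t-s)}{h(t)}\,dt\ge T-s-|G|+\int_0^s\log h-\int_{T-s}^T\log h.
\end{equation}
For $s\le S$ the right-hand side is at least $T-|G|-c_S-S\log^+f^*(x(T))$. Integrate with respect to $\mu(ds)$ over $[0,S]$, and use $x'\ge\mu*h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.lower}]
Take $G=\emptyset$ in Lemma~\ref{lem.lower}. By \eqref{subst}, the left-hand side is $F(x(T))-F(x(0))$. By \eqref{fstar}, $\log^+f^*(x(T))=o(F(x(T)))$. Hence $\liminf_{T\to\infty}F(x(T))/T\ge\mu([0,S])$, and letting $S\to\infty$ proves \eqref{liminf}.

Let $\Lambda\ge1$ be the bracket in \eqref{explicit} at time $T$. By \eqref{telescope},
\[
\int_0^T\frac{h(t-s)}{h(t)}\,dt\ge T-s\Lambda
\]
for $s\le T$. This is also true for $s>T$, when the right-hand side is negative. Integration with respect to $\mu(ds)$ yields \eqref{explicit}.
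\end{proof}

\section{Proofs of Sufficiency}\label{sec.suff}
The plan is to show that, in a unit of time ending at a point $z$ where $\omega(z)$ is small, the solution advances by little more than $Mf(z)$. We first collect three tools. The first is the one-sided maximal inequality \cite{Riesz}.

\begin{lemma}\label{lem.riesz}
Let $p\ge0$ be locally integrable on $\R$ and vanish on $(-\infty,0)$, and let $\delta>0$. Then the set
\[
E(p,\delta):=\Bigl\{z:\int_{z-\ell}^zp>\delta\ell\text{ for some }\ell>0\Bigr\}
\]
is open, and $|E(p,\delta)\cap[0,X]|\le\delta^{-1}\int_0^Xp$ for every $X>0$.
\end{lemma}

\begin{lemma}\label{lem.B}
If $f$ obeys \eqref{B}, then for each $\eta>0$ there is $\delta>0$ such that $\bar d(E)\le\delta$ implies $\bar d_F(E)\le\eta$.
\end{lemma}
\begin{proof}
Otherwise there are $\eta>0$ and sets $E_n$ with $\bar d(E_n)<1/n$ and $\bar d_F(E_n)>\eta$. Starting from $X_0=1$, choose $Y_n\ge nX_{n-1}$ such that $|E_n\cap[0,X]|\le X/n$ for all $X\ge Y_n$. Then choose $X_n>Y_n$ such that $\nu(E_n\cap[Y_n,X_n])\ge\eta F(X_n)$.

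The set $E=\bigcup_n(E_n\cap[Y_n,X_n])$ has $\bar d_F(E)\ge\eta$. However, for $Y_n\le X<Y_{n+1}$ we have $|E\cap[0,X]|\le X_{n-1}+X/n\le2X/n$. Thus $E$ has density zero, contradicting \eqref{B}.
\end{proof}

\begin{lemma}\label{lem.coercive}
If $\mu$ charges the origin, then there is $\kappa>0$ such that
\[
\int_\R p\,(\mu*p)\ge\kappa\Bigl(\int_\R p\Bigr)^2
\]
for every bounded Borel function $p\ge0$ which vanishes outside an interval of length $1$.
\end{lemma}
\begin{proof}
The left-hand side is at least $\mu(\{0\})\int p^2$, so the Cauchy--Schwarz inequality settles the case $\mu(\{0\})>0$. Otherwise $\mu(ds)\ge b\,ds$ on $[0,1/n]$ for some $b>0$ and $n\in\mathbb N$. Divide the interval into $n$ equal parts $W_i$. The left-hand side is then at least $\frac b2\sum_i(\int_{W_i}p)^2\ge\frac b{2n}(\int p)^2$.
\end{proof}

The next lemma contains the main estimate.

\begin{lemma}\label{lem.local}
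Let $x$ solve \eqref{forced}, and suppose that $\mu$ charges the origin or that $f$ obeys \eqref{C}. Let $\sigma$ be a non-negative measure on $\R^+$ with an exponential moment and total mass $M_\sigma$, and let $\delta\in(0,1)$. Then there are $\epsilon>0$ and $t_0\ge1$ with the following property. If $t\ge t_0$, $\omega(x(t))\le\epsilon$ and
\begin{equation}\label{H}
x(t)-x(t-r)\le\int_{t-r}^t(\sigma*h)(s)\,ds\quad\text{for all }r\in[0,t],
\end{equation}
then
\begin{equation}\label{localbound}
\nu\bigl(\{y\in[x(t-1),x(t)]:\omega(y)\le\epsilon\}\bigr)\le\frac{M_\sigma+\delta}{1-\delta}.
\end{equation}
\end{lemma}
\begin{proof}
Fix $\lambda>0$ with $\int e^{\lambda s}\sigma(ds)<\infty$. The constants $c_1,c_2,\dots$ below are independent of $t$ and of $\epsilon\in(0,1)$. Put $z=x(t)$ and $\gamma=f(z)$, and for $r,s\ge0$ define
\[
\ell(r):=z-x(\max(t-r,0)),\qquad w(s):=\int_{t-s-1}^{t-s}h,\qquad Q:=\sup_{s\ge0}e^{-\lambda s}w(s).
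\]
Then $Q<\infty$, because $w$ is continuous and vanishes for $s\ge t$. By \eqref{H},
\begin{equation}\label{ellQ}
\ell(r)\le\int_{\R^+}\sigma(ds)\sum_{k\in\mathbb Z,\ 0\le k<r}w(s+k)\le c_1Qe^{\lambda r},\quad r\ge0.
\end{equation}
Since $\omega(z)\le\epsilon$, we also have
\begin{equation}\label{flat}
\int_{z-\ell}^z|f(u)-\gamma|\,du\le\epsilon(\ell+\gamma)^2,\quad0\le\ell\le z.
\end{equation}

\emph{Step 1: a rough bound on the past.} Suppose first that $\mu$ charges the origin. Let $p=(h-\gamma)^+\one_{[t-s-1,t-s]}$. Then $x'\ge\mu*p$ on $\R^+$, so Lemma~\ref{lem.coercive}, \eqref{subst} and \eqref{flat} give
\[
\kappa\Bigl(\int p\Bigr)^2\le\int_0^tp\,x'\le\int_{z-\ell(s+1)}^z|f(u)-\gamma|\,du\le\epsilon(\ell(s+1)+\gamma)^2.
\]
Therefore
\begin{equation}\label{wO}
w(s)\le\gamma+\sqrt{\epsilon/\kappa}\,(\ell(s+1)+\gamma).
\end{equation}

Suppose instead that \eqref{C} holds. Let $0\le\ell\le z$ and $a=f(z-\ell)/K$, so that $f\ge a$ on $[z-\ell,z-\ell+a]$. If $a\ge\ell$, this gives $a\le\gamma$. If $\gamma<a<\ell$, then \eqref{flat} gives $(a-\gamma)^2\le a(a-\gamma)\le\epsilon(\ell+\gamma)^2$. Thus $a\le\gamma+\sqrt\epsilon(\ell+\gamma)$ in every case, and so
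\[
w(s)\le K\gamma+K\sqrt\epsilon\,(\ell(s+1)+\gamma).
\]

Under either hypothesis we have $w(s)\le c_2\gamma+c_2\sqrt\epsilon\,\ell(s+1)$. By \eqref{ellQ}, it follows that $Q\le c_2\gamma+c_1c_2e^\lambda\sqrt\epsilon\,Q$. For small $\epsilon$ this yields $Q\le2c_2\gamma$, whence
\begin{equation}\label{rough}
w(s)\le c_3\gamma e^{\lambda s},\qquad\ell(s)\le c_3\gamma e^{\lambda s},\quad s\ge0.
\end{equation}

\emph{Step 2: a sharp bound on the recent past.} Choose $N$ so large that
\[
c_3\int_{(N,\infty)}e^{\lambda s}\sigma(ds)\le\delta/2.
\]
We claim that, for small $\epsilon$ and large $t$,
\begin{equation}\label{sharp}
w(s)\le(1+c_4\sqrt\epsilon)\gamma,\quad0\le s\le N.
\end{equation}
If $\mu$ charges the origin, this follows from \eqref{wO} and \eqref{rough}.

Suppose that \eqref{C} holds. Fix $s_0$ with $m:=\mu([0,s_0])>0$, and put $R=N+1+s_0$ and $L=c_3e^{\lambda R}$, so that $\ell(R)\le L\gamma$. By \eqref{standing}, we may take $t_0\ge R$ so large that $(L+1)\gamma\le z$.

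Let $y\in[z-L\gamma,z]$. If $f<\gamma/2$ throughout $[y-\gamma/(2K),y]$, then \eqref{flat} gives $\gamma^2/(4K)\le\epsilon(L+2)^2\gamma^2$, which is false for small $\epsilon$. So $f\ge\gamma/2$ at some point of this interval. Applying \eqref{C} at that point gives $f(y)\ge\gamma/(2K)$.

Hence $h\ge\gamma/(2K)$ on $[t-R,t]$, and so $x'\ge m\gamma/(2K)$ almost everywhere on $[t-N-1,t]$. Now \eqref{subst} and \eqref{flat} give
\[
\int_{t-N-1}^t|h-\gamma|\le\frac{2K}{m\gamma}\int_{z-L\gamma}^z|f(u)-\gamma|\,du\le\frac{2K(L+1)^2}{m}\,\epsilon\gamma,
\]
which proves \eqref{sharp}.

\emph{Step 3: conclusion.} By \eqref{H}, \eqref{rough} and \eqref{sharp}, for small $\epsilon$ we have
\[
x(t)-x(t-1)\le\int_{\R^+}\sigma(ds)\,w(s)\le(M_\sigma+\delta)\gamma.
\]
Enlarge $t_0$ so that $(M_\sigma+2)\gamma<z$. Suppose that $y\in[x(t-1),z]$ has $\omega(y)\le\epsilon$ and $f(y)<\gamma$. Integrate the inequality $\gamma-f(y)\le|f(u)-\gamma|+|f(u)-f(y)|$ over $u\in[y-\gamma,y]$. Using \eqref{flat} and $\omega(y,\gamma)\le\epsilon$, we obtain
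\[
\gamma(\gamma-f(y))\le\epsilon(M_\sigma+3)^2\gamma^2+2\epsilon\gamma^2.
\]
Thus, for small $\epsilon$, we have $f\ge(1-\delta)\gamma$ on the set in \eqref{localbound}. That set has Lebesgue measure at most $(M_\sigma+\delta)\gamma$, so \eqref{localbound} follows.
\end{proof}

All the sufficiency statements in Theorems~\ref{thm.exp}--\ref{thm.C} are contained in the following result.

\begin{proposition}\label{prop.suff}
Let $f$ obey \eqref{standing} and \eqref{A}, and let $x$ solve \eqref{forced}. Suppose that $\mu$ charges the origin or that $f$ obeys \eqref{C}. Then \eqref{rate} holds in each of the following cases:
\begin{enumerate}[(i)]
\item $\mu$ has an exponential moment, and $q=0$ on $[\tau,\infty)$ for some $\tau>0$;
\item $f$ obeys \eqref{B}, and the forcing is negligible.
\end{enumerate}
\end{proposition}
\begin{proof}
By Theorem~\ref{thm.lower}, only the upper limit needs attention. Fix $\delta\in(0,1)$.

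\emph{Step 1.} We find a measure $\sigma$ with an exponential moment and $M_\sigma\le M/(1-\delta)$, and an open set $E$ with $\bar d_F(E)\le\delta$, such that \eqref{H} holds for all large $t$ with $x(t)\notin E$.

In case (i), take $\sigma=\mu/(1-\delta)$ and $E=\emptyset$. Once $\delta(x(t)-x(\tau))\ge\int_0^\tau q$, we have $\int_{t-r}^tq\le\delta(x(t)-x(t-r))$ for all $r\in[0,t]$. This gives \eqref{H}.

In case (ii), take $S$ with $\mu([0,S])>0$, and treat the tail of $\mu$ as forcing by putting
\[
q_S(t):=q(t)+\int_{(S,\infty)}\mu(ds)h(t-s),\qquad a_S:=\frac{\mu((S,\infty))}{\mu([0,S])}.
\]
Integration of \eqref{forced} gives $x(t)\ge\mu([0,S])I(t-S)$. Hence
\[
\int_0^tq_S\le\int_0^tq+\mu((S,\infty))I(t-S)\le(a_S+o(1))x(t).
\]
Since $0\le q_S\le x'$, it follows from \eqref{subst} that the image of the measure $q_S(t)\,dt$ under $x$ has a density $p$. This density vanishes below $x(0)$ and satisfies $\int_{x(a)}^{x(b)}p=\int_a^bq_S$ for $0\le a\le b$.

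Let $E=E(p,\delta)$. By Lemma~\ref{lem.riesz}, $\bar d(E)\le a_S/\delta$. Since $a_S\to0$ as $S\to\infty$, Lemma~\ref{lem.B} allows us to fix $S$ such that $\bar d_F(E)\le\delta$. If $x(t)\notin E$, then $\int_{t-r}^tq_S\le\delta(x(t)-x(t-r))$ for all $r\in[0,t]$. Thus \eqref{H} holds with $\sigma=(1-\delta)^{-1}\mu|_{[0,S]}$.

\emph{Step 2.} Take $\epsilon$ and $t_0$ from Lemma~\ref{lem.local}, with $t_0$ large enough for Step~1, and let
\[
\Gamma:=\{z\ge x(t_0)+1:\omega(z)\le\epsilon\}\setminus E.
\]
This set is closed, and $\bar d_F(\R^+\setminus\Gamma)\le\delta$ by \eqref{A}.

Let $n\ge0$ be an integer such that $x([n,n+1])$ meets $\Gamma$, and let $t$ be the last time in $[n,n+1]$ with $x(t)\in\Gamma$. Then $t\ge t_0$ and $\Gamma\cap x([n,n+1])\subseteq[x(t-1),x(t)]$. By Lemma~\ref{lem.local},
\[
\nu\bigl(\Gamma\cap x([n,n+1])\bigr)\le\frac{M_\sigma+\delta}{1-\delta}.
\]
Summing over $n\le T$, and adding the contribution of the complement of $\Gamma$, we get
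\[
F(x(T))\le\nu([0,x(T)])\le(T+1)\frac{M_\sigma+\delta}{1-\delta}+(\delta+o(1))F(x(T)).
\]
Therefore $\limsup_{T\to\infty}F(x(T))/T\le(M+\delta)/(1-\delta)^3$. Now let $\delta\to0^+$.
\end{proof}

\section{Proofs of Necessity}\label{sec.nec}
\begin{proof}[Proof of Theorem~\ref{thm.exp}]
Proposition~\ref{prop.suff}(i) shows that (a) implies (b), and clearly (b) implies (c). Assume (c). Fix $M>0$ and $\eta\in(0,1/10)$, and let $x$ be a solution of the equation in (c) with $x(0)=1$. Then $v:=x'$ is $C^1$, is positive for $t>0$, and obeys
\begin{equation}\label{second}
v'+v=Mh.
\end{equation}

\emph{Step 1: $v$ is close to $Mh$ at most times.} For $t>0$, put $\theta=Mh/v$ and $\Psi=\theta+1/\theta-2=(\theta-1)^2/\theta$. Then $(\log v)'=\theta-1$ and $(F\circ x)'=M/\theta$, so
\[
\int_1^T\Psi=\log\frac{v(T)}{v(1)}+\frac{F(x(T))-F(x(1))}{M}-(T-1).
\]
Since $v(T)\le Mf^*(x(T))$, it follows from \eqref{fstar} and \eqref{rate} that $\log^+v(T)=o(T)$. As $\Psi\ge0$, another use of \eqref{rate} gives $\int_1^T\Psi=o(T)$. Both $\theta$ and $1/\theta$ are at most $2+\Psi$. By the Cauchy--Schwarz inequality,
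\[
\int_1^T|\theta-1|\le\Bigl(\int_1^T\Psi\Bigr)^{1/2}\Bigl(\int_1^T(2+\Psi)\Bigr)^{1/2}=o(T).
\]
Let $G=E(|\theta-1|\one_{[1,\infty)},\eta)$. By Lemma~\ref{lem.riesz}, $|G\cap[1,T]|=o(T)$, and therefore
\[
\nu\bigl(x(G\cap[1,T])\bigr)=\int_{G\cap[1,T]}\frac M\theta\le2M|G\cap[1,T]|+M\int_1^T\Psi=o(T).
\]
In view of \eqref{rate}, the set $x(G)$ has $F$-density zero.

\emph{Step 2: $\omega$ is small outside $x(G)$.} Let $t\notin G$ be large, and put $z=x(t)$, $\gamma=f(z)$ and $V=v(t)$. Then
\begin{equation}\label{typical}
\int_{t-r}^t|\theta-1|\le\eta r,\quad0<r\le2.
\end{equation}
Letting $r\to0$ gives $|M\gamma-V|\le\eta V$. Since $(\log v)'=\theta-1$, we also get $|v-V|\le(e^{2\eta}-1)V\le3\eta V$ on $[t-2,t]$. In particular, $M\gamma$ and the values of $v$ on $[t-2,t]$ all lie in $[V/2,2V]$.

Suppose that $\ell\le V$. Then $\ell=x(t)-x(t-r)$ for some $r\le2$, and $rV\le2\ell$. On $[t-r,t]$ we have
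\[
|Mh-M\gamma|\le v|\theta-1|+|v-V|+|V-M\gamma|\le2V|\theta-1|+4\eta V.
\]
Multiplying by $v$, integrating, and using \eqref{subst} and \eqref{typical}, we obtain
\[
M\int_{z-\ell}^z|f(u)-\gamma|\,du\le4\eta V^2r+4\eta V\ell\le12\eta V\ell\le24\eta M\gamma\ell.
\]
Thus $\omega(z,\ell)\le24\eta$.

Suppose next that $V<\ell\le z/2$, and again write $\ell=x(t)-x(t-r)$. Integration of \eqref{second} gives
\[
v(s)+M\int_s^th=V+x(t)-x(s)\le2\ell,\quad t-r\le s\le t.
\]
Both terms on the left are non-negative, so each is at most $2\ell$. Hence
\[
M\int_{z-\ell}^zf(u)\,du=\int_{t-r}^tMh\,v\le4\ell^2.
\]
Also $M\gamma\ell\le2V\ell\le2\ell^2$. Thus $\omega(z,\ell)\le6/M$.

The range $\ell\ge z/2$ is covered by \eqref{long}. We conclude that $\omega(z)\le\max(24\eta,6/M)$ for all large $z$ outside a set of $F$-density zero. Since $\eta$ may be arbitrarily small and $M$ arbitrarily large, \eqref{A} follows.
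\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.all}]
Proposition~\ref{prop.suff}(ii) shows that (a) implies (b). Clearly (b) implies (c), and (c) implies \eqref{A} by Theorem~\ref{thm.exp}. It remains to deduce \eqref{B}, first from (b), and then from (c) and \eqref{PI}. Let $E$ have density zero.

\emph{Step 1.} Assume (b). Let $x$ be the inverse of the locally bi-Lipschitz function
\[
z\mapsto F(z)-\tfrac12\nu(E\cap[1,z]),\quad z\ge1.
\]
Then $x'=f(x)+q$ almost everywhere, where $q=f(x)\one_E(x)=\frac12\one_E(x)x'$. This is \eqref{forced} with $\mu$ the unit mass at zero. The forcing is negligible, since $\int_0^tq=\frac12|E\cap[1,x(t)]|=o(x(t))$. Hence $F(x(t))\sim t$. But $t=F(x(t))-\frac12\nu(E\cap[1,x(t)])$, so $E$ has $F$-density zero.

\emph{Step 2.} Assume (c) and \eqref{PI}, and suppose that $\bar d_F(E)>2\eta>0$. Iterating \eqref{PI}, we find $\beta\in(0,1)$ with $\limsup_{X\to\infty}F(\beta X)/F(X)<\eta$. We can therefore choose $X_n\to\infty$, with $\beta X_n\ge2$, such that $T_n:=F(X_n)$ and $E_n:=E\cap[\beta X_n,X_n]$ satisfy
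\[
|E_n|\le4^{-n}X_n,\qquad\nu(E_n)\ge\eta T_n,\quad n\ge1.
\]
Let $\mu_1=0$ and
\[
\mu_2(ds)=\Bigl(e^{-s}+\sum_{n\ge1}\frac{2^{-n}}{T_n}\one_{[0,T_n]}(s)\Bigr)ds.
\]
This measure charges the origin and has mass $M=2$. Let $x$ solve \eqref{FDE} with $x(0)=1$. By (c), $F(x(T_n))\sim2T_n$. So for large $n$ we have $x(T_n)>X_n$, and $G_n:=x^{-1}(E_n)\subseteq[0,T_n]$.

Since $x(t)-1\le2I(t)$, for $t\in G_n$ we have
\[
x'(t)\ge\frac{2^{-n}}{T_n}I(t)\ge\frac{2^{-n-1}}{T_n}(x(t)-1)\ge\frac{2^{-n-2}\beta X_n}{T_n}.
\]
As $\int_{G_n}x'=|E_n|$, it follows that $|G_n|\le2^{2-n}T_n/\beta=o(T_n)$. Lemma~\ref{lem.lower}, with $T=T_n$ and $G=G_n$, now gives
\[
F(x(T_n))-\tfrac12\nu(E_n)\ge\mu([0,S])(1-o(1))T_n
\]
for each fixed $S$. Hence $2-\eta/2\ge\mu([0,S])$ for all $S$, which contradicts $M=2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.C}]
Under \eqref{C}, Proposition~\ref{prop.suff} applies whether or not $\mu$ charges the origin, and this gives sufficiency. Enlarging the class of measures does not affect necessity.
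\end{proof}

\section{Proofs for Special Classes of Nonlinearity}\label{sec.special}
\begin{proof}[Proof of Proposition~\ref{prop.check}]
(i) Uniformly for $u\in[z/2,2z]$, we have $|\phi(u)-\phi(z)|=o(1)|u-z|$ as $z\to\infty$. Therefore
\[
|f(u)-f(z)|\le|\phi(u)-\phi(z)|+o(1)(\phi(u)+\phi(z))=o(1)\bigl(|u-z|+f(z)\bigr).
\]
Together with \eqref{long}, this shows that $\omega(z)\to0$. It also shows that $f\ge f(z)/2$ on $[z,z+f(z)]$ for large $z$, which gives \eqref{C}.

(ii) Condition \eqref{C} follows from \eqref{BD} because $f(z)\le z$ for large $z$. For $k\ge1$, \eqref{BD} gives $f\ge f(2^k)/K$ on $[2^k,2^{k+1}]$ and $f\le Kf(2^k)$ on $[2^{k-1},2^k]$. Hence
\[
\nu(E\cap[2^k,2^{k+1}])\le4K^2\,\frac{|E\cap[0,2^{k+1}]|}{2^{k+1}}\,\bigl(F(2^k)-F(2^{k-1})\bigr).
\]
Summing over those $k$ with $2^k\le X$ shows that $\bar d_F(E)\le4K^2\bar d(E)$, and \eqref{B} follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.mono}]
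(i) The upper bound is the Bihari-type argument used in \cite{AP}. Given $\epsilon>0$, choose $T$ such that $f(u)\le(1+\epsilon)f(z)$ whenever $x(T)\le u\le z$. For $t\ge T+\tau$,
\[
x'(t)\le(1+\epsilon)Mf(x(t))+\mu((t-T,t])\,f^*(x(T)).
\]
The last term tends to zero, and $f$ is bounded away from zero. Dividing by $f(x(t))$ and integrating gives $\limsup_{t\to\infty}F(x(t))/t\le(1+\epsilon)M$. Let $\epsilon\to0^+$ and apply Theorem~\ref{thm.lower}.

(ii) Let $f\sim\phi$, where $\phi$ is positive and non-increasing. Then $F(X)=O(X/\phi(X))$, so \eqref{L} and \eqref{PI} hold.

Suppose that \eqref{rate} always holds. By Theorem~\ref{thm.all}, $f$ obeys \eqref{B}. Take $\delta$ from Lemma~\ref{lem.B} with $\eta=1/3$. We claim that $F((1+\delta)X)\le2F(X)$ for all large $X$. If not, the inequality fails along a sequence with $X_{n+1}/X_n\to\infty$. The set $E=\bigcup_n[X_n,(1+\delta)X_n]$ then has $\bar d(E)\le\delta$ and $\bar d_F(E)\ge1/2$, which is impossible. Iterating the claim gives $F(3X)=O(F(X))$. Hence
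\[
X/\phi(2X)=O(F(3X))=O(F(X))=O(X/\phi(X)),
\]
and so $f(X)/f(2X)$ is bounded.

Conversely, suppose that this ratio is bounded. Then $f$ has bounded decrease and $\log(1/\phi(X))=O(\log X)$. By Corollary~\ref{cor.BD}, it suffices to verify \eqref{A}. Let $\epsilon>0$ and $L=\epsilon^{-1}\sup f$. For $\ell\ge L$ we have $\omega(z,\ell)\le\epsilon$. For $\ell\le L$ and large $z$ we have $\omega(z,\ell)\le2\epsilon$, unless $\phi(z-L)>(1+\epsilon)\phi(z)$. However,
\[
\int_{L+1}^X\log\frac{\phi(z-L)}{\phi(z)}\,dz\le L\log\frac{\phi(1)}{\phi(X)}=O(\log X),
\]
and the integrand is non-negative. So the exceptional set has density zero. By Proposition~\ref{prop.check}(ii), it has $F$-density zero.
\end{proof}

\section{Justification of Examples}\label{sec.just}
\subsection{Example~\ref{ex.periodic}}
For $a\ge0$, let $g(t)=e^{a\sin\pi t}$ and $x(t)=c+\int_0^tg(s-1)\,ds$, where $c$ is chosen so that $x(-1)>0$. Then $x$ is a diffeomorphism of $\R$, and $x(t+2)-x(t)$ is constant. Hence $f:=g\circ x^{-1}$ is smooth, positive and periodic, and $x'(t)=f(x(t-1))$. Moreover,
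\[
\frac{F(x(t))-F(c)}{t}=\frac1t\int_0^t\frac{g(s-1)}{g(s)}\,ds\to\frac12\int_0^2e^{-2a\sin\pi s}\,ds.
\]
The limit increases continuously from $1$ to $\infty$ with $a$.

\subsection{Example~\ref{ex.threshold}}
The function $f$ has bounded decrease, so by Corollary~\ref{cor.BD} we need only test \eqref{A}. If $\alpha+\beta<1$, then $f'(x)\to0$, and Proposition~\ref{prop.check}(i) applies.

If $\alpha+\beta\ge1$, take $\ell=z-(z^\alpha-2\pi)^{1/\alpha}\sim2\pi z^{1-\alpha}/\alpha$. Then $\ell=o(z)$ and $\ell+f(z)=O(z^\beta)$, while
\[
\frac{z^{-\beta}}{\ell}\int_{z-\ell}^z|f(u)-f(z)|\,du=\frac1{2\pi}\int_0^{2\pi}|\sin s-\sin z^\alpha|\,ds+o(1)\ge\frac2\pi+o(1).
\]
Thus $\liminf_{z\to\infty}\omega(z)>0$, and \eqref{A} fails.

In all cases $f$ falls by a factor tending to $3$ between a maximum of $\sin x^\alpha$ and the next minimum. Hence $f$ is not asymptotic to an increasing function.

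\subsection{Example~\ref{ex.spike}}
We have $1\le f(x)=O(x^{2/3})$, and $f=1$ outside a set of density zero. Hence $F(X)\sim X$ and \eqref{B} holds.

Let $n\ge2$ and $n^3+1+n^{3/2}\le z<(n+1)^3$; the remaining values of $z$ form a set of density zero. Then $\omega(z,\ell)=0$ for $\ell\le n^{3/2}$. The $j$th spike has area $j^2$ and is followed by a gap of length greater than $j^2$, so $\int_{z-\ell}^z|f(u)-1|\,du\le n^2+\ell$ for all $\ell<z$. Therefore $\omega(z)\le n^{-1}+n^{-3/2}$, and \eqref{A} holds.

Now let $x'(t)=f(x(t-1))$ with $\psi\equiv1$, and define $t_n$ by $x(t_n)=n^3$. Suppose that $f(x(t))=1$ on $[t_n-1,t_n]$, as is the case for $n=2$. Then $x$ crosses $[n^3,n^3+1]$ at unit speed. During $[t_n+1,t_n+2]$ it advances by $\int_{n^3}^{n^3+1}f=1+n^2$, and thereafter it moves at unit speed until it has passed $(n+1)^3$. Since $n^3+n^2+2<(n+1)^3-1$, the supposition also holds for $n+1$, and
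\[
t_{n+1}-t_n=(n+1)^3-n^3-n^2\sim2n^2.
\]
Thus $t_n\sim2n^3/3$. Since $x$ is increasing and $F(X)\sim X$, we conclude that $F(x(t))/t\to3/2$.

\end{document}
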